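\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title{Conical points of maximal metrics for Laplace eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem*{Theorem}{Theorem}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{abstract}
A metric maximizing a normalized Laplace eigenvalue on a closed surface is induced by a minimal immersion into a sphere, which may have branch points. We find an additional Euler--Lagrange equation that holds at these points and does not follow from minimality. It gives analogues, for every surface and every eigenvalue, of the theorems of Osserman, Gulliver, Alt and Micallef--White on area-minimizing surfaces. If the immersion uses the whole eigenspace, then each branch point either comes from a branched covering or is modelled on a singular complex curve. In particular, a locally maximal eigenvalue of multiplicity at most four produces no true branch points.
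\end{abstract}
\maketitle

\section*{Introduction}

For a metric $g$ on a closed connected surface $M$, orientable or not, write
$$
0=\lambda_0(M,g)<\lambda_1(M,g)\leqslant\lambda_2(M,g)\leqslant\dots
$$
for the spectrum of the Laplace--Beltrami operator. We are interested in the metrics maximizing the scale-invariant quantity
$$
\Lambda_k(M,g)=\lambda_k(M,g)\Area(M,g),\qquad k\geqslant1.
$$

The supremum is known in the following cases.
\begin{enumerate}
\item For $k=1$ it was found on the sphere by Hersch~\cite{Hersch}, on the projective plane by Li and Yau~\cite{LY}, on the torus by Nadirashvili~\cite{N}, on the Klein bottle in~\cite{JNP,EGJ,CKM}, and in genus two by Nayatani and Shoda~\cite{NS}, following~\cite{JLNNP}.
\item For all $k$ it was found on the sphere~\cite{KNPP} and on the projective plane~\cite{K}.
\item For $k=2$ on the torus it was recently found by Pigazzini~\cite{Pig}; see also Kang~\cite{Kang}. The value conjectured in~\cite{KLO} for $k\geqslant3$ is not established there.
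\end{enumerate}

In the remaining cases one has to rely on the general theory. Nadirashvili~\cite{N} and El~Soufi and Ilias~\cite{EI} identified the smooth extremal metrics with the metrics of minimal surfaces in spheres. Penskoi~\cite{Pen} used this correspondence to show that the Otsuki torus $O_{p/q}$ is extremal for $\Lambda_{2p-1}$. By the work of Petrides~\cite{P1,P2} and of Karpukhin, Petrides and Stern~\cite{KPS}, the supremum of $\Lambda_1$ is attained on every closed surface.

These maximal metrics are only known to be smooth away from finitely many conical points, which are the branch points of the minimal immersion. In genus two such points really occur, since the maximal metrics are pulled back from the sphere by a double covering. It is natural to ask which singularities a maximal metric can have.

For area-minimizing surfaces the corresponding question has a classical answer. In codimension one there are no true branch points, by Osserman~\cite{O}, Gulliver~\cite{G} and Alt~\cite{A}. In higher codimension, Micallef and White~\cite{MW} showed that the branch points resemble those of complex curves. These results do not apply to our surfaces, which are unstable for the area. We show that maximality of an eigenvalue nevertheless imposes the same kind of restriction.

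Normalize $\lambda_k(M,g)=2$ and let $E$ be the corresponding eigenspace. By an \emph{eigenmap} we mean a branched minimal isometric immersion $\Phi:(M,g)\to\mathbb S^N$ whose coordinates are linearly independent elements of $E$. We call it \emph{full} if they span $E$. The dot denotes the complex bilinear extension of the Euclidean scalar product.

\begin{Definition}\label{types}
Let $p$ be a conical point of angle $2\pi m$. An eigenmap $\Phi$ is of \emph{covering type} at $p$ if $\Phi(z)=\Psi(z^m)$ for a conformal coordinate $z$ centred at $p$ and an immersion $\Psi$. It is of \emph{complex type} at $p$ if, in some such coordinate and for some map $\Psi$,
$$
\Phi(z)=\Psi(z^m)+\re(bz^n)+O(|z|^{n+1}),\qquad
\Phi(z)=\Phi(p)+\re(\alpha z^m)+O(|z|^{m+1}),
$$
where $n>m$, $m\nmid n$, and $\alpha,b\in T_{\Phi(p)}\mathbb S^N\otimes\mathbb C$ are linearly independent vectors with
$$
\alpha\cdot\alpha=\alpha\cdot b=b\cdot b=0.
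$$
\end{Definition}

In the second case the real and imaginary parts of $\alpha$ and $b$ span a four-dimensional space, so $N\geqslant4$. The model $z\mapsto\re(\alpha z^m+bz^n)$ is a holomorphic curve for an orthogonal complex structure on this space.

Locally maximal metrics are defined in Section~\ref{maximal}. Every maximal metric is locally maximal.

\begin{Theorem}
Let $g$ be a metric with conical points on $M$ which is locally maximal for $\Lambda_k$.
\begin{enumerate}
\item At each conical point $p$, of angle $2\pi m_p$, choose a conformal coordinate $z$ centred at $p$ and a divisor $m\geqslant2$ of $m_p$. Let $n\leqslant\infty$ be the least order of vanishing at $p$ of the functions
$$
u(e^{2\pi i/m}z)-u(z),\qquad u\in E.
$$
Then there is an eigenmap $\Phi$ such that
\begin{equation}\label{EL}
\partial_z^n\Phi(p)\cdot\partial_z^n\Phi(p)=0
\end{equation}
at every conical point with $n<\infty$.
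\item There is an eigenmap which either is not full, or is of covering or complex type at every conical point.
\item If $\dim E\leqslant4$, then there is an eigenmap which is of covering type at every conical point. Its image is thus an immersed minimal surface in $\mathbb S^3$.
\end{enumerate}
\end{Theorem}

Several comments are in order.
\begin{enumerate}
\item Equation~\eqref{EL} with $n=1$ has the form of the usual conformality condition. For larger $n$ it is a new condition. The polar surfaces of Lawson's minimal surfaces have branch points of neither type; see Section~\ref{remarks}.
\item If all eigenmaps are full, no curve of self-intersection issues from a branch point; see Proposition~\ref{injective}.
\item The Theorem falls short of a complete regularity result. It does not exclude branch points of complex type, and for $\dim E\geqslant5$ its geometric conclusion needs fullness. It gives no new value of $\sup\Lambda_k$; in particular we do not settle the conjecture of~\cite{KLO}.
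\end{enumerate}

The proof replaces the map $z\mapsto z^m$ near a conical point by a Chebyshev polynomial with critical points at distance of order $|\eps|$. The area does not change, and the eigenvalue splits only at order $|\eps|^{2n}$. The leading term of the splitting is the real part of a holomorphic expression in $\eps$, so its sign is at our disposal. The idea of detecting a branch point by a high-order variation is taken from Tromba's work on the Plateau problem~\cite{T}. The Faber polynomials used below come from the theory of univalent functions, and the concluding separation argument is that of~\cite{N,EI}.

Section~\ref{maximal} contains the definitions and a perturbation criterion. The deformation is constructed in Section~\ref{splitting}, and the Theorem is proved in Section~\ref{proof}.

\section{Maximal metrics and minimal immersions}\label{maximal}

We consider metrics $g=fg_0$, where $g_0$ is smooth and $f$ is bounded and positive almost everywhere. Their eigenvalues are defined by the min-max principle for the quotient $\int|du|^2dA_g\big/\int u^2dA_g$ on $H^1(M)$. The numerator depends only on the conformal class of $g_0$.

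We say that $g$ is a \emph{metric with conical points} if $f$ is smooth and has finitely many zeros, and near each zero $p$ it equals $|z|^{2m_p-2}$ times a smooth positive function, for an integer $m_p\geqslant2$. The angle at $p$ is then $2\pi m_p$. The maximal metrics mentioned in the Introduction are of this kind.

We write $f_tg_{0,t}\to fg_0$ if $g_{0,t}\to g_0$ in $C^\infty$ and $f_t\to f$ in $L^\infty$.

\begin{Definition}
A metric $g$ is \emph{locally maximal} for $\Lambda_k$ if, whenever $g_t\to g$ as $t\to0+$, we have $\Lambda_k(M,g_t)\leqslant\Lambda_k(M,g)$ for all small $t$.
\end{Definition}

The eigenvalues depend continuously on $f\in L^2$. Hence admitting bounded densities does not change $\sup\Lambda_k$, and maximal metrics are locally maximal.

From now on $g$ is a locally maximal metric with conical points, and $\lambda_k(M,g)=2$. We fix a norm on $E$ and put
$$
Q_{g'}(u,v)=\int_M\bigl(\langle du,dv\rangle_{g'}-2uv\bigr)\,dA_{g'}.
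$$

\begin{Proposition}\label{criterion}
Let $g_t\to g$ and $\Area(M,g_t)=\Area(M,g)+o(t)$. Let $u\mapsto u_t$ be linear maps $E\to H^1(M)$ such that $u_t\to u$ in $L^2$ and
\begin{align}
|Q_{g_t}(u_t,\psi)|&\leqslant o(\sqrt t)\,\|u\|\,\|\psi\|_{H^1},\qquad\psi\in H^1(M),\label{c1}\\
Q_{g_t}(u_t,u_t)&=t\,q(u)+o(t)\|u\|^2,\label{c2}
\end{align}
where $q$ is a quadratic form on $E$. Then $q$ is not positive definite.
\end{Proposition}

\noindent{\bf Proof.} Let $E_+\subset H^1(M)$ consist of the functions orthogonal in $L^2(g)$ to all eigenfunctions with eigenvalues at most $2$. On $E_+$ we have $Q_g(\psi,\psi)\geqslant2c\|\psi\|_{H^1}^2$ with some $c>0$. Hence $Q_{g_t}(\psi,\psi)\geqslant c\|\psi\|_{H^1}^2$ on $E_+$ for small $t$.

Suppose that $q$ is positive definite. By~\eqref{c1} and~\eqref{c2}, for $u\in E$, $\psi\in E_+$ and small $t$,
$$
Q_{g_t}(u_t+\psi,u_t+\psi)\geqslant c't\bigl(\|u\|^2+\|\psi\|_{H^1}^2\bigr)
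\geqslant c''t\int_M(u_t+\psi)^2dA_{g_t},
$$
with $c',c''>0$. Since $u_t\to u$, the codimension of the space of functions $u_t+\psi$ equals the number of eigenvalues of $g$ below $2$. This number is at most $k$. Therefore $\lambda_k(M,g_t)\geqslant2+c''t$, which contradicts local maximality. $\Box$

\smallskip
Let $h$ be a smooth symmetric $2$-tensor supported away from the conical points and satisfying $\int\tr_gh\,dA_g=0$. The family $g_t=g+th$, $u_t=u$ satisfies the assumptions of Proposition~\ref{criterion} with
$$
q_h(u)=-\int_M\Bigl\langle du\otimes du-\tfrac12|du|^2g+u^2g,\;h\Bigr\rangle\,dA_g.
$$
The forms $q_h$ make up a vector space $\mathcal T_0$ containing no positive definite form. The following argument is due to Nadirashvili and to El~Soufi and Ilias.

\begin{Proposition}\label{separation}
Let $\mathcal T\supset\mathcal T_0$ be a vector space of quadratic forms on $E$ containing no positive definite form. Then there is an eigenmap $\Phi=(\varphi_0,\dots,\varphi_N)$ such that $\sum_iq(\varphi_i)=0$ for all $q\in\mathcal T$.
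\end{Proposition}

\noindent{\bf Proof.} Separate $\mathcal T$ from the open cone of positive definite forms by a hyperplane. A nonzero linear functional which is nonnegative on this cone has the form $q\mapsto\sum q(\varphi_i)$, with linearly independent $\varphi_i\in E$. Its vanishing on $\mathcal T_0$ means that
$$
\sum_i\Bigl(d\varphi_i\otimes d\varphi_i-\tfrac12|d\varphi_i|^2g+\varphi_i^2g\Bigr)=Cg
$$
for a constant $C$. Taking the trace gives $\sum\varphi_i^2=C$, and we rescale so that $C=1$. Applying the Laplacian to this identity gives $\sum|d\varphi_i|^2=2$. Hence $\sum d\varphi_i\otimes d\varphi_i=g$. An isometric map into the unit sphere by eigenfunctions with eigenvalue $2$ is harmonic, hence minimal. $\Box$

\smallskip
In particular an eigenmap $\Phi_0$ exists. In a conformal coordinate $z=x+iy$ write $2\,dA_g=V\,dx\,dy$ and $\nabla^2=\partial_x^2+\partial_y^2$. Then
\begin{equation}\label{local}
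V=|\nabla\Phi_0|^2,\qquad\nabla^2u+Vu=0\quad\text{for }u\in E.
\end{equation}
Harmonic maps into a sphere are real analytic. Hence so are $V$ and all $u\in E$.

At a conical point $p$ we have $V\asymp|z|^{2m_p-2}$. Thus for any eigenmap $\Phi$ the first nonconstant term of the Taylor series has degree $m_p$, and by~\eqref{local} it is harmonic. Using also that $\Phi$ is conformal and $|\Phi|=1$, we get
\begin{equation}\label{leading}
\Phi=\Phi(p)+\re(\alpha z^{m_p})+O(|z|^{m_p+1}),\qquad
\alpha\ne0,\quad\alpha\cdot\alpha=\alpha\cdot\Phi(p)=0.
\end{equation}

\section{Splitting of a conical point}\label{splitting}

Fix a conical point $p$, a coordinate $z$ on a disc $D=\{|z|<3r\}$ containing no other conical point, and a divisor $m\geqslant2$ of $m_p$. Put $\zeta=e^{2\pi i/m}$. Let $n$ be as in the Theorem, and assume that $n<\infty$.

\subsection{The first non-invariant term}

For a function $u$ on $D$ put
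$$
u^\circ(z)=\frac1m\sum_{j=0}^{m-1}u(\zeta^jz),\qquad\tilde u=u-u^\circ.
$$
The functions $\tilde u$ and $u(\zeta z)-u(z)$ have the same order of vanishing at $p$.

\begin{Proposition}\label{expansion}
We have $\tilde V=O(|z|^n)$ and $m\nmid n$. For $u\in E$,
$$
\tilde u=\re\bigl(a(u)z^n\bigr)+e_u,\qquad
a(u)=\frac2{n!}\,\partial_z^nu(p),
$$
where $e_u$ is smooth and vanishes to order at least $n+1$. The functional $a:E\to\mathbb C$ is not zero.
\end{Proposition}

\noindent{\bf Proof.} Let $\Phi_1(z)=\Phi_0(\zeta z)$. By~\eqref{local},
$$
V(\zeta z)-V(z)=\bigl\langle\nabla(\Phi_1-\Phi_0),\nabla(\Phi_1+\Phi_0)\bigr\rangle=O(|z|^{n-1})\,O(|z|).
$$
Thus $\tilde V=O(|z|^n)$. Averaging~\eqref{local} gives
\begin{equation}\label{averaged}
-\nabla^2u^\circ=V^\circ u^\circ+(\tilde V\tilde u)^\circ .
\end{equation}
Subtracting this from the equation for $u$, we get $\nabla^2\tilde u=O(|z|^n)$. Hence the Taylor term of $\tilde u$ of degree $n$ is a harmonic polynomial $\re(a(u)z^n)$.

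This term is nonzero for some $u$, and its average over the rotations vanishes. Therefore $m\nmid n$. It follows that $\partial_z^nu^\circ(p)=0$, which gives the formula for $a(u)$. $\Box$

\subsection{Chebyshev and Faber polynomials}

Define a monic polynomial $P$ of degree $m$ by
$$
P(s+s^{-1})=s^m+s^{-m}.
$$
Its critical values belong to $\{\pm2\}$. Hence the branch $z=P(w)^{1/m}=w+O(1/w)$ maps the domain $|P(w)|>2$ biholomorphically onto the domain $|z|>2^{1/m}$.

\begin{Proposition}\label{faber}
There is a polynomial $F(w)$ such that
\begin{equation}\label{laurent}
F=z^n+\sum_{j\geqslant1}c_jz^{-j}\quad\text{for }|z|>2^{1/m},\qquad c_n>0,
\end{equation}
and the sum of the values of $F$ over each fibre of $P$, counted with multiplicities, is zero.
\end{Proposition}

\noindent{\bf Proof.} For $w=s+s^{-1}$ and large $s$ we have
$$
z^n=s^n(1+s^{-2m})^{n/m}=\sum_{l\geqslant0}\beta_ls^{j_l},\qquad
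j_l=n-2ml,\quad\beta_l=\binom{n/m}{l}.
$$
Since $m\nmid n$, we have $j_l+j_{l'}\ne0$ for all $l,l'$, and in particular $j_l\ne0$. Put
$$
F=\sum_{j_l>0}\beta_l(s^{j_l}+s^{-j_l}).
$$
This is a polynomial in $w$, and $F-z^n=O(1/z)$. Integration over a large circle gives
$$
c_n=\frac1{2\pi i\,n}\oint F\,d(z^n)=\frac1n\sum_{j_l>0}j_l\beta_l^2>0.
$$

The sum of $F$ over the fibre $P^{-1}(\xi)$ is a polynomial in $\xi$. For large $\xi=z^m$ it equals $\sum_j(\zeta^jz)^n+O(1/z)=O(1/z)$. Hence it vanishes identically. $\Box$

\subsection{The deformed metric}

For small $\eps\in\mathbb C\setminus\{0\}$ put
$$
\rho=2|\eps|,\qquad P_\eps(w)=\eps^mP(w/\eps),\qquad F_\eps(w)=\eps^nF(w/\eps).
$$
Remove the disc $|z|<\rho$ from $M$ and glue in the disc
$$
I=\{w:|P_\eps(w)|\leqslant\rho^m\}
$$
by the map $z=P_\eps(w)^{1/m}=w+O(\eps^2/w)$. Since $2>2^{1/m}$, this map is biholomorphic near $\partial I$. We obtain a surface $M_\eps$ with a conformal structure, on which $w$ is a coordinate in the whole modified disc $D$.

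As $V=O(|z|^{2m-2})$, we can write
$$
V^\circ(z)=U(z^m)\,|mz^{m-1}|^2
$$
with $U$ bounded and positive almost everywhere. Define a metric $g_\eps$ on $M_\eps$ as follows. Outside $I$ it equals $g$. On $I$ it equals $\frac12V_\eps|dw|^2$, where
$$
V_\eps=U(P_\eps(w))\,|P_\eps'(w)|^2=O(\rho^2).
$$
The old disc and the new disc are both $m$-fold coverings of the disc $|\xi|<\rho^m$. Also $V$ and $V^\circ$ have the same integral over the old disc. Hence
\begin{equation}\label{area}
\Area(M_\eps,g_\eps)=\Area(M,g).
\end{equation}

We identify $M_\eps$ with $M$ by the diffeomorphism which is $z=w$ for $|w|\leqslant r$, is the gluing map for $|w|\geqslant2r$, and interpolates between them by a fixed cut-off function. On $r\leqslant|w|\leqslant2r$ these two maps differ by $O(\rho^2)$ in every $C^l$ norm. Hence the conformal structures converge smoothly as $\eps\to0$.

The densities converge uniformly. Near $I$ both are $O(\rho^2)$. Outside $I$ the estimates $V=O(|z|^2)$ and $\nabla V=O(|z|)$ give
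$$
V(z(w))|z'(w)|^2-V(w)=O(\rho^2).
$$
Thus $g_\eps\to g$, and $g_\eps=g$ outside $D$.

\begin{Proposition}\label{main}
There are linear maps $u\mapsto u_\eps$ from $E$ to $H^1(M)$ such that $u_\eps=u$ outside $D$ and $u_\eps\to u$ in $L^2$, with the following properties. The functional $Q_{g_\eps}(u_\eps,\cdot)$ is supported in $D$, and for $u,v$ in the unit ball of $E$,
\begin{align}
|Q_{g_\eps}(u_\eps,\psi)|&\leqslant C|\eps|^{n+1}\|\psi\|_{H^1},\label{m1}\\
Q_{g_\eps}(u_\eps,v_\eps)&=-2\pi n\,c_n\re\bigl(\eps^{2n}a(u)a(v)\bigr)+O(|\eps|^{2n+1}).\label{m2}
\end{align}
\end{Proposition}

\noindent{\bf Proof.} Call a function \emph{balanced} if its sum over each fibre of $P_\eps$ is zero. Outside $I$ this means that its average over the rotations $z\mapsto\zeta^jz$ vanishes. The functions $F_\eps$, $z^n$ and $e_u$ are balanced. A balanced function integrates to zero against any density pulled back by $P_\eps$.

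Choose smooth radial cut-off functions $\chi$ and $\theta$. The function $\chi$ equals $1$ for $|z|\leqslant r$ and $0$ for $|z|\geqslant2r$. The function $\theta$ is a fixed function of $|z|/\rho$, equal to $1$ near $|z|=\rho$ and to $0$ for $|z|\geqslant2\rho$. For $|z|\geqslant\rho$ put
$$
\eta_u=\chi\re\bigl(a(u)(F_\eps-z^n)\bigr)=\chi\re\Bigl(a(u)\sum_{j\geqslant1}c_j\eps^{n+j}z^{-j}\Bigr).
$$
This function is balanced, it is harmonic for $|z|<r$, and
\begin{equation}\label{tail}
|\eta_u|+|z|\,|\nabla\eta_u|\leqslant C\rho^{n+1}/|z|.
\end{equation}

Write $u^\circ(z)=\hat u(z^m)$ and define
$$
u_\eps=\begin{cases}
\hat u\circ P_\eps+\re\bigl(a(u)F_\eps\bigr)&\text{on }I,\\
u+\eta_u-\theta e_u&\text{outside }I.
\end{cases}
$$
The two expressions agree in a neighbourhood of $\partial I$. The function $\hat u$ is continuous. By conformal invariance of the Dirichlet integral, both $\hat u$ and $\hat u\circ P_\eps$ belong to $H^1$. Clearly $u_\eps\to u$ in $L^2$.

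Write $(\tilde V\tilde u)^\circ=S(z^m)|mz^{m-1}|^2$. Since $\tilde V=O(|z|^{2m-2})$, we have $S(z^m)=O(|z|^n)$. Equation~\eqref{averaged} becomes
$$
-\nabla^2\hat u=U\hat u+S.
$$
Its pull-back by $P_\eps$ holds weakly on $I$, because finite sets are removable for $H^1$ solutions. Consequently $Q_{g_\eps}(u_\eps,\psi)$ is the integral of $(R_0+R_1+R_2)\psi$, where
\begin{align*}
R_0&=(S\circ P_\eps)|P_\eps'|^2-V_\eps\re\bigl(a(u)F_\eps\bigr)&&\text{on }I,\\
R_1&=(\nabla^2+V)(\theta e_u)&&\text{on }A=\{\rho\leqslant|z|\leqslant2\rho\},\\
R_2&=-(\nabla^2+V)\eta_u&&\text{on }\{\rho\leqslant|z|\leqslant2r\}.
\end{align*}
The first term is integrated with respect to the Euclidean area in the coordinate $w$, and the other two in the coordinate $z$. These areas are uniformly comparable outside $I$. We treat the three terms in turn.

\smallskip
\emph{The term $R_0$.} We have $R_0=O(\rho^{n+2})$, which is enough for~\eqref{m1}. On $I$ the function $v_\eps$ is the sum of $\hat v\circ P_\eps$ and a term of size $O(\rho^n)$. The latter contributes $O(\rho^{2n+4})$ to~\eqref{m2}. Since $F_\eps$ is balanced, the former contributes
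$$
\int_I(S\hat v)\circ P_\eps\,|P_\eps'|^2=\int_{|z|<\rho}\tilde V\tilde u\,v^\circ=O(\rho^{2n+2}),
$$
by Proposition~\ref{expansion}.

\smallskip
\emph{The term $R_1$.} It is the sum of the balanced function $(\nabla^2+V^\circ)(\theta e_u)=O(\rho^{n-1})$ and the function $\tilde V\theta e_u=O(\rho^{2n+1})$. The balanced part has mean zero on $A$ and $L^2$ norm $O(\rho^n)$. The Poincar\'e inequality on $A$ has constant $O(\rho)$, so~\eqref{m1} holds for $R_1$.

On $A$ we have $v_\eps=v^\circ+O(\rho^n)$, and the balanced part is orthogonal to $v^\circ$. As $A$ has area $O(\rho^2)$, we get
$$
\int_AR_1v_\eps=O(\rho^{2n+1}).
$$

\smallskip
\emph{The term $R_2$.} The function $\nabla^2\eta_u$ is supported in $r\leqslant|z|\leqslant2r$, where it is $O(\rho^{n+1})$. By~\eqref{tail} and $V=O(|z|^2)$, also $V\eta_u=O(\rho^{n+1})$. Thus $R_2=O(\rho^{n+1})$, which completes the proof of~\eqref{m1}.

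The function $v_\eps-v=\eta_v-\theta e_v$ has $L^1$ norm $O(\rho^{n+1})$ outside $I$. It therefore contributes $O(\rho^{2n+2})$ to~\eqref{m2}. For $v$ itself, Green's formula and~\eqref{local} give
$$
\int_{|z|>\rho}R_2v=\int_{|z|=\rho}\bigl(v\,\partial_\nu\eta_u-\eta_u\,\partial_\nu v\bigr)\,ds,
$$
where $\partial_\nu$ is the derivative with respect to $|z|$.

Substitute $v=v^\circ+\re(a(v)z^n)+e_v$. The first summand contributes nothing, because $\eta_u$ is balanced. The third contributes $O(\rho^{2n+1})$ by~\eqref{tail}. The second pairs only with the term $j=n$ of $\eta_u$ and contributes
$$
-2n\int_0^{2\pi}\re\bigl(a(v)e^{in\phi}\bigr)\re\bigl(a(u)c_n\eps^{2n}e^{-in\phi}\bigr)\,d\phi
=-2\pi n\,c_n\re\bigl(\eps^{2n}a(u)a(v)\bigr).
$$
This proves~\eqref{m2}. $\Box$

\section{Proof of the Theorem and its corollaries}\label{proof}

\subsection{Proof of the Theorem}

\emph{Part (1).} Let $p_1,\dots,p_L$ be the conical points for which $n$ is finite. Denote the corresponding orders by $n_j$, the functionals from Proposition~\ref{expansion} by $a_j$, and the coefficients $c_n$ from~\eqref{laurent} by $\gamma_j$. Let $\mathcal T$ be the vector space of forms
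$$
q(u)=q_h(u)+\sum_{j=1}^L\re\bigl(\mu_ja_j(u)^2\bigr),\qquad q_h\in\mathcal T_0,\quad\mu_j\in\mathbb C.
$$
We claim that no such form is positive definite.

Given $h$ and the numbers $\mu_j$, choose disjoint discs $D_j$ around the points $p_j$ that do not meet the support of $h$. For each $j$ with $\mu_j\ne0$, choose $\eps_j=\eps_j(t)$ so that
$$
-2\pi n_j\gamma_j\,\eps_j^{2n_j}=t\mu_j.
$$
Perform the deformation of Section~\ref{splitting} with parameter $\eps_j$ in each of these discs, and add $th$ to the metric. Call the result $g_t$. Let $u_t$ be given by Proposition~\ref{main} in these discs and by $u$ elsewhere.

We have $g_t\to g$, and by~\eqref{area} the area changes by $O(t^2)$. The modifications have disjoint supports, so their contributions to $Q_{g_t}(u_t,\cdot)$ add up. Moreover
$$
|\eps_j|^{n_j+1}=o(\sqrt t),\qquad|\eps_j|^{2n_j+1}=o(t).
$$
Hence~\eqref{m1} and~\eqref{m2} imply~\eqref{c1} and~\eqref{c2} with the given form $q$. The claim follows from Proposition~\ref{criterion}.

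Proposition~\ref{separation} now gives an eigenmap $\Phi=(\varphi_0,\dots,\varphi_N)$ such that
$$
\re\Bigl(\mu\sum_ia_j(\varphi_i)^2\Bigr)=0
$$
for all $j$ and all $\mu\in\mathbb C$. This is~\eqref{EL}.

\smallskip
\emph{Part (2).} We first choose the coordinates. Let $p$ be a conical point. By~\eqref{leading} there is a coordinate $u_0$ of $\Phi_0$ for which the convergent series
$$
\sum_{j\geqslant1}\frac{\partial_z^ju_0(p)}{j!}\,z^j
$$
vanishes to order exactly $m_p$. This series is the holomorphic part of the Taylor series of $u_0$, so it transforms as a function under holomorphic changes of coordinate fixing $p$. We can therefore choose $z$ so that it equals $z^{m_p}$. We call such a coordinate \emph{adapted}.

Apply part (1) with adapted coordinates and with $m=m_p$ at every conical point. Suppose that the resulting eigenmap $\Phi$ is full.

If $n=\infty$ at $p$, then $\Phi(\zeta z)=\Phi(z)$ by analyticity, so $\Phi=\Psi(z^m)$. The map $\Psi$ is continuous, has finite energy, and is harmonic away from the origin. Hence it is smooth and harmonic. It is conformal, and $|\nabla\Psi|$ is bounded below because $V\asymp|z|^{2m-2}$. Thus $\Psi$ is an immersion, and $p$ is of covering type.

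Let $n<\infty$, and put $b=\frac2{n!}\partial_z^n\Phi(p)$. By Proposition~\ref{expansion},
$$
\Phi=\Phi^\circ+\re(bz^n)+O(|z|^{n+1}),\qquad m\nmid n.
$$
Since $\Phi$ is full, $b\ne0$. Then~\eqref{leading} gives $n>m_p$, and~\eqref{EL} gives $b\cdot b=0$.

By fullness we can write $u_0=\ell\cdot\Phi$ for a constant vector $\ell$. In an adapted coordinate we have $\ell\cdot\alpha\ne0$ and $\ell\cdot b=0$. Therefore $\alpha$ and $b$ are linearly independent.

The map $\Phi'(z)=\Phi(\zeta z)$ is also conformal and takes values in the sphere. Hence
$$
(\Phi'_z-\Phi_z)\cdot(\Phi'_z+\Phi_z)=0,\qquad(\Phi'-\Phi)\cdot(\Phi'+\Phi)=0.
$$
Here $\Phi'-\Phi=\re\bigl((\zeta^n-1)bz^n\bigr)+O(|z|^{n+1})$ and $\zeta^n\ne1$. The leading terms of the two identities give $\alpha\cdot b=0$ and $\Phi(p)\cdot b=0$. Thus $p$ is of complex type.

\smallskip
\emph{Part (3).} Take the eigenmap $\Phi:M\to\mathbb S^N$ constructed in part (2). We have $2\leqslant N\leqslant\dim E-1\leqslant3$.

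If $N=2$, then $\Phi$ is locally holomorphic or antiholomorphic, and all its branch points are of covering type.

If $N=3$, then $\Phi$ is full. An isotropic subspace meets its complex conjugate only at zero. At a point of complex type the vectors $\re\alpha$, $\im\alpha$, $\re b$, $\im b$ would therefore be linearly independent, which is impossible in the tangent space of $\mathbb S^3$. Hence all branch points are of covering type. $\Box$

\subsection{Corollaries and remarks}\label{remarks}

Applying the Theorem to all divisors of $m_p$ describes the self-intersections near a branch point.

\begin{Proposition}\label{injective}
Let $g$ be locally maximal, and suppose that all its eigenmaps are full. Let $\Phi$ be an eigenmap and let $z$ be an adapted coordinate at a conical point $p$. Then there is a divisor $d$ of $m_p$ such that, for small $z_1$ and $z_2$,
$$
\Phi(z_1)=\Phi(z_2)\quad\Longleftrightarrow\quad z_1^d=z_2^d.
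$$
\end{Proposition}

\noindent{\bf Proof.} The $m_p$-th roots of unity $\omega$ with $\Phi(\omega z)\equiv\Phi(z)$ form a group. Let $d$ be its order.

Let $\omega$ be an $m_p$-th root of unity outside this group, and let $m$ be its order. By analyticity the number $n$ associated with $m$ is finite, and
$$
\Phi(\omega z)-\Phi(z)=\re\bigl((\omega^n-1)bz^n\bigr)+O(|z|^{n+1}),\qquad\omega^n\ne1.
$$
The argument for the case $n<\infty$ in part (2) uses only that $m$ divides $m_p$. It shows that $\re\alpha$, $\im\alpha$, $\re b$, $\im b$ are linearly independent for the eigenmap given by part (1) with this $m$. Any two full eigenmaps differ by an invertible linear map, so the same holds for $\Phi$.

Suppose that there is a sequence of pairs $(z_1,z_2)\to(0,0)$ with $\Phi(z_1)=\Phi(z_2)$ and $z_1^d\ne z_2^d$. By~\eqref{leading}, after passing to a subsequence,
$$
z_2=\omega z_1+\delta,\qquad\omega^{m_p}=1,\quad\delta=o(|z_1|),\quad z_1\ne0.
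$$
Then
$$
0=\bigl[\Phi(\omega z_1)-\Phi(z_1)\bigr]+\re\bigl(m_p\alpha(\omega z_1)^{m_p-1}\delta\bigr)+o\bigl(|z_1|^{m_p-1}|\delta|\bigr).
$$
If $\omega^d=1$, the bracket vanishes. This forces $\delta=0$, contrary to $z_1^d\ne z_2^d$. If $\omega^d\ne1$, the linear independence proved above bounds the norm of the right-hand side from below by $c\,(|z_1|^n+|z_1|^{m_p-1}|\delta|)>0$. This is again a contradiction. $\Box$

\smallskip
Minimality alone does not imply the conclusion of the Theorem. Let $X$ be an immersed orientable minimal surface of genus at least two in $\mathbb S^3$, for instance one of Lawson's surfaces~\cite{L}. Its unit normal $\nu$ is a branched minimal immersion into $\mathbb S^3$. The branch points of $\nu$ are the umbilics of $X$, and the unit normal of $\nu$ is $X$ itself.

If $\nu(\zeta z)=\nu(z)$ near an umbilic for some $\zeta\ne1$, then $X(\zeta z)=\pm X(z)$, and the sign is positive by continuity at $z=0$. This is impossible for an immersion. Hence the branch points of $\nu$ are of neither type.

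Finally, the deformation of Section~\ref{splitting} cannot rule out points of covering type. If $n=\infty$, the functions $\hat u\circ P_\eps$ are exact eigenfunctions of $g_\eps$ with eigenvalue $2$. By continuity of the spectrum, $\Lambda_k(M,g_\eps)=\Lambda_k(M,g)$ for small $\eps$. This agrees with the existence of a continuous family of maximal metrics in genus two~\cite{NS}.

\end{document}
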